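\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{corollary}[theorem]{COROLLARY}
\newtheorem{assumption}[theorem]{ASSUMPTION}
\newtheorem{remark}[theorem]{REMARK}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\hh}{\mathfrak h}
\newcommand{\tC}{\widetilde C}
\newcommand{\bp}{\mathbf p}
\newcommand{\bk}{\mathbf k}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\be}{\mathbf e}
\newcommand{\AB}{\mathrm{AB}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newenvironment{pf}{\noindent{\it Proof:} }{\hfill$\Box$\medskip}

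\begin{document}
\title{Braid Statistics and the Aharonov-Bohm Cross Section\\ in Local Quantum Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Anyons are expected to scatter with the cross section of Aharonov and Bohm. This expectation rests on a Schr\"odinger equation into which the statistical flux is put by hand. For local relativistic quantum field theory, Bros and Mund proved that braid statistics forces some scattering, but the form of the amplitude was left undetermined. Here we derive the Aharonov-Bohm law from the axioms of local quantum physics in three space-time dimensions, for abelian and non-abelian charges. At almost every energy, the elastic amplitude of two massive particles is the Aharonov-Bohm amplitude plus a real analytic function of the scattering angle. In particular, the scattering matrix determines the monodromy, and the total cross section is finite if and only if the monodromy is trivial. As the relative momentum tends to zero outside a set of finite logarithmic measure, the analytic correction disappears, uniformly in the angle, except in at most two partial waves. These are the waves that a contact interaction can change in quantum mechanics. We assume neither weak coupling nor asymptotic completeness.
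\end{abstract}

\section{Introduction}

Two particles with short-range forces are hardly deflected when they pass each other at a large distance, and their total cross section is finite. In the plane, quantum mechanics allows an exception. If the particles are anyons \cite{lm,wi}, the wave function acquires a phase when one of them is carried around the other, however large the loop. The parts of a wave that pass on opposite sides of the target then emerge with different phases, and they interfere. The resulting cross section is the one that Aharonov and Bohm \cite{ab} found for a charge and a thin solenoid,
\begin{equation}\label{abcs}
\frac{d\sigma}{d\theta}=\frac{\sin^2\pi\alpha}{2\pi\kappa\,\sin^2(\theta/2)} .
\end{equation}
Here $\kappa$ is the relative momentum, $\theta$ is the scattering angle, and $\alpha$ is the flux in units of the flux quantum.

For the Schr\"odinger equation this formula is well understood. The scattering theory is due to Ruijsenaars \cite{ru}, and Roux and Yafaev \cite{ry} studied the forward singularity for extended fluxes. The self-adjoint realizations of the Hamiltonian were classified in \cite{at,ds}. They differ in two partial waves. Verlinde \cite{ve} and Lo and Preskill \cite{lp} gave the non-abelian version of \eqref{abcs}. All these works start from a Hamiltonian for a fixed number of particles that contains the flux.

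A local relativistic quantum field theory comes with no such Hamiltonian. Particles can be created and annihilated, and the statistics is a property of the superselection sectors. Buchholz and Fredenhagen \cite{bf} showed that the charge of a massive particle can be localized in a spacelike cone. In three space-time dimensions this leads to braid group statistics \cite{frs,fg,fm}. The corresponding Haag-Ruelle scattering states were constructed by Fredenhagen, Gaberdiel and R\"uger \cite{fgr}. Mund \cite{mu} proved that there are no free relativistic anyons. Bros and Mund \cite{bm} then proved that particles with braid statistics scatter elastically into every solid angle and at every energy. Their theorem is the closest earlier result that we know. It says that the amplitude does not vanish, and it leaves open whether the amplitude has anything to do with \eqref{abcs}.

In this paper we answer this question. We prove that the Aharonov-Bohm amplitude is the exact singular part of the elastic amplitude at almost every energy. We also prove that it governs all scattering angles at low energy, apart from two partial waves.

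Our proofs use several known techniques. We estimate Haag-Ruelle approximants with separated velocities as in Hepp \cite{he}. For large angular momenta we use gaussian wave packets that stay away from a cut for all times. Estimates of this type, uniform in time and with exponentially small errors, were obtained for the Schr\"odinger equation by Ballesteros and Weder \cite{bw}. Here the localization cones take the place of the cut. For low energies we use that a two-particle wave function satisfies the Helmholtz equation outside the range of the interaction, an idea familiar from L\"uscher's work \cite{lu}. We combine it with a decomposition into incoming and outgoing parts as in Enss \cite{en}. For bosons created by local fields, analyticity in the angle goes back to Lehmann \cite{le}, and the threshold behaviour in the plane was studied in \cite{ckmw}.

\subsection{The Aharonov-Bohm Amplitude}

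Consider two distinguishable massive particles. Their total charge splits into irreducible fusion channels. In each channel the monodromy operator, which describes a full turn of one particle around the other, is a phase. We write this phase as $e^{-2\pi i\alpha}$, with $0\le\alpha<1$. Abelian charges have only one channel. The precise setting is given in Section \ref{notation}.

By Poincar\'e invariance, the elastic scattering operator of a channel is given by partial waves $S_l(\kappa)$, $l\in\Z$. They are defined for almost every $\kappa>0$, and $|S_l(\kappa)|\le1$. The orbital angular momentum of the wave $l$ is $l+\alpha$. The scattering kernel, the elastic cross section and the inelastic cross section are
\[
S(\kappa,\theta):=\frac1{2\pi}\sum_l S_l(\kappa)e^{il\theta},\qquad
\frac{d\sigma}{d\theta}:=\frac{2\pi}{\kappa}|S(\kappa,\theta)|^2\quad(\theta\neq0),\qquad
\sigma_{\rm inel}:=\frac1\kappa\sum_l\big(1-|S_l(\kappa)|^2\big).
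\]
The partial waves of Aharonov and Bohm are
\begin{equation}\label{sab}
S_l^{\AB}:=e^{-i\pi\alpha}\quad(l\ge0),\qquad S_l^{\AB}:=e^{i\pi\alpha}\quad(l<0).
\end{equation}
Summing the two geometric series gives the kernel
\begin{equation}\label{kab}
S^{\AB}(\theta)=\cos(\pi\alpha)\,\delta(\theta)+\frac{\sin\pi\alpha}{2\pi}\,{\rm P.V.}\,\frac{e^{-i\theta/2}}{\sin(\theta/2)},
\end{equation}
whose cross section is \eqref{abcs}. We measure the deviation from \eqref{sab} by
\begin{equation}\label{defect}
d_l(\kappa):=|S_l(\kappa)-S_l^{\AB}|^2+1-|S_l(\kappa)|^2=2-2\,{\rm Re}\big(\overline{S_l^{\AB}}\,S_l(\kappa)\big).
\end{equation}
This quantity controls both the elastic correction and the probability of all other processes.

\subsection{The Main Results}

\begin{theorem}[The Aharonov-Bohm Law at All Energies]\label{main1}
Suppose that Assumption \ref{ass} holds. For every compact set $I\subset(0,\infty)$ there are $c,C>0$ such that
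\begin{equation}\label{est1}
\int_I d_l(\kappa)\,d\kappa\le Ce^{-c|l|},\qquad l\in\Z .
\end{equation}
For almost every $\kappa>0$, the difference $S(\kappa,\theta)-S^{\AB}(\theta)$ is a $2\pi$-periodic function of $\theta$ that is holomorphic in a strip around the real axis. Moreover, for almost every $\kappa$:
\begin{enumerate}
\item $\displaystyle\frac{d\sigma}{d\theta}=\frac{\sin^2\pi\alpha}{2\pi\kappa\sin^2(\theta/2)}+O(|\theta|^{-1})$ as $\theta\to0$.
\item The inelastic cross section is finite. The total cross section is finite if and only if $\alpha=0$.
\item The monodromy is $e^{-2\pi i\alpha}=\lim_{l\to+\infty}S_l(\kappa)/S_{-l}(\kappa)$.
\item If $\alpha\ne0$, the amplitude vanishes at no more than finitely many angles.
\end{enumerate}
\end{theorem}

\begin{theorem}[The Aharonov-Bohm Law at Low Energies]\label{main2}
Suppose that Assumption \ref{ass} holds. For every $\kappa_0>0$ and $N\ge1$ there is a $C$ such that
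\begin{equation}\label{est2}
\int_0^{\kappa_0}d_l(\kappa)\,\kappa^{1-2\min(|l+\alpha|,N)}\,d\kappa\le C(1+|l|)^{-2N},\qquad l\in\Z .
\end{equation}
There is a set $Z\subset(0,1)$ with $\int_Zd\kappa/\kappa<\infty$ such that, as $\kappa\to0$ outside $Z$,
\begin{equation}\label{low}
S(\kappa,\theta)=S^{\AB}(\theta)+\frac1{2\pi}\sum_{|l+\alpha|<1}\big(S_l(\kappa)-S_l^{\AB}\big)e^{il\theta}+o(1),
\end{equation}
uniformly in $\theta$. The sum contains only $l=0,-1$ if $\alpha\ne0$, and only $l=0$ if $\alpha=0$.
\end{theorem}

Statement 4 gives scattering into every angular interval, as in \cite{bm}. The other statements identify the amplitude. We treat identical particles and the average over fusion channels in Section \ref{final}.

The paper is organized as follows. Section \ref{notation} contains the assumptions and the kinematics. In Section \ref{time} we prove an estimate for separated pairs of particles and recall the wave operators. We prove \eqref{est1} in Section \ref{gauss} and \eqref{est2} in Section \ref{radial}. In Section \ref{final} we complete the proofs of the main theorems. Section \ref{phys} interprets the bounds, and Section \ref{concl} gives our conclusions. Two appendices contain the estimates for gaussian test functions and for Bessel functions.

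\section{Notations and Definitions}\label{notation}

We write $x=(x^0,\bx)\in\R^3$ and $p\cdot x=p^0x^0-\bp\cdot\bx$. The symbol $|\cdot|$ denotes the Euclidean norm, and $\be_\theta:=(\cos\theta,\sin\theta)$. We denote by $U$ the representations of the universal covering of the Poincar\'e group. Translations act by $U(x)=e^{iP\cdot x}$, and the rotation by $\theta\in\R$ acts by $e^{-i\theta L}$. We put $F(x):=U(x)FU(x)^*$.

\subsection{Charged Fields}

A spacelike cone is the causal completion of an open sector, of angle less than $\pi$, in a spacelike plane. A lifted cone $\tC$ is a spacelike cone $C$ together with a lift of its directions to the universal covering of the manifold of spacelike directions. Let $V_\theta\subset\R^2$ be the open sector with apex $0$, axis $\be_\theta$ and half-angle $\pi/4$. Let $C_\theta$ be the causal completion of $\{0\}\times V_\theta$. We fix a lift $\tC_0$ of $C_0$, and we denote by $\tC_\theta$ its rotation by $\theta\in\R$.

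\begin{assumption}\label{ass}
We are given a Poincar\'e covariant net of local observables in three space-time dimensions, on a Hilbert space $\cH_0$. It has a unique vacuum $\Omega$ and a mass gap, and it satisfies Haag duality for spacelike cones. For $j=1,2$, $\rho_j$ is an irreducible covariant sector with positive energy and finite statistics, localizable in spacelike cones, with Hilbert space $\cH_j$. The mass operator on $\cH_j$ has an isolated eigenvalue $m_j>0$. The eigenspace $\hh_j$ carries an irreducible representation of spin $s_j\in\R$. The particles are distinguishable, that is, $\rho_1$ and $\rho_2$ are inequivalent or $m_1\ne m_2$.
\end{assumption}

Let $\cH_{12}$ be the Hilbert space of the product $\rho_1\rho_2$. The self-intertwiners of $\rho_1\rho_2$ form a finite-dimensional algebra of operators on $\cH_{12}$ that commute with $U$. Its center contains the monodromy operator $M$, which is unitary. We denote by $\tr$ the normalized trace of this algebra given by the statistical dimensions. A channel is a minimal projection $E$ in this algebra. We fix one, and we define $\alpha\in[0,1)$ by
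\[
ME=e^{-2\pi i\alpha}E .
\]

We use the following standard properties of the field bundle \cite{dhr,bf,frs,fgr}. For each lifted cone there are weakly closed linear spaces $\cF_1(\tC)$ and $\cF_2(\tC)$ of bounded operators. Elements of $\cF_1(\tC)$ map $\cH_0$ to $\cH_1$ and $\cH_2$ to $\cH_{12}$. Elements of $\cF_2(\tC)$ map $\cH_0$ to $\cH_2$ and $\cH_1$ to $\cH_{12}$.
\begin{itemize}
\item[(F1)] The spaces increase with the cone, and $U(g)\cF_j(\tC)U(g)^*=\cF_j(g\tC)$.
\item[(F2)] If $F_j\in\cF_j(\tC^{(j)})$ and the two cones are spacelike separated, then
\[
F_2F_1\Omega=M^{n}F_1F_2\Omega .
\]
The relative winding number $n\in\Z$ depends only on the lifted directions of the cones. It is zero for the pair $(\tC_{\theta-\pi},\tC_\theta)$, and it increases by one when the second cone is rotated by $2\pi$.
\item[(F3)] $\cF_j(\tC)\Omega$ is dense in $\cH_j$.
\end{itemize}
In (F2) the sectors $\rho_2\rho_1$ and $\rho_1\rho_2$ are identified by a statistics operator. The formula also fixes the orientation in the definition of $M$.

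We realize $\hh_j$ as a space of square integrable functions of the momentum $\bp\in\R^2$, in the Wigner basis. We put $\omega_j(\bp):=(\bp^2+m_j^2)^{1/2}$ and $\bv_j:=\nabla\omega_j$. For $F_j\in\cF_j(\tC)$, we denote by $a_j(\bp)$ the projection of $F_j\Omega$ onto $\hh_j$. We call $F_j$ smooth if $g\mapsto U(g)F_jU(g)^*$ is smooth in norm and takes values in $\cF_j(\tC)$ near the identity. In that case $[L,F_j]$ is a smooth element of $\cF_j(\tC)$, and $a_j\in C^\infty(\R^2)$.

\begin{lemma}\label{smooth}
For every lifted cone $\tC$ and every compact set of momenta there is a smooth $F_j\in\cF_j(\tC)$ such that $a_j$ has no zeros on the set.
\end{lemma}
\begin{pf}
Take $\psi\in C_0^\infty(\R^2)$ equal to one near the set. Take a test function $\varphi$ on the group, so close to the Dirac measure at the identity that $U(\varphi)\psi$ has no zeros on the set. Choose a narrower cone $\tC'$ with $g\tC'\subset\tC$ for all $g$ near $\supp\varphi$. The boost generators form an elliptic system on the mass shell, so $U(\varphi)$ maps $\hh_j$ continuously into $C^\infty(\R^2)$. By (F3) there is an $F'\in\cF_j(\tC')$ with $F'\Omega$ as close to $\psi$ as we wish. Then $F_j:=\int\varphi(g)U(g)F'U(g)^*dg$ has the required properties.
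\end{pf}

\begin{lemma}\label{cones}
Let $r,r'\ge0$ and $|\gamma|\le2\pi/3$. Then
\begin{equation}\label{sep}
\dist\big(0,\;r\be_\theta+r'\be_{\theta+\gamma}+V_\theta\big)\ge(r+r')/8 .
\end{equation}
If $\dist(0,\bx_2-\bx_1+V_\theta)\ge D>0$, then $C_{\theta-\pi}+(t,\bx_1)$ and $C_\theta+(t,\bx_2)$ are spacelike separated. They remain so when each is translated by a vector of length at most $D/4$.
\end{lemma}
\begin{pf}
The vectors $\be_\theta$, $\be_{\theta+\gamma}$ and the sector $V_\theta$ lie in a closed sector of angle $11\pi/12$. Projecting onto its bisector gives \eqref{sep}, since $\cos(11\pi/24)>1/8$. In the second statement the bases of the cones are at distance at least $D$. Hence $|\bx-\by|\ge|x^0-y^0|+D$ for $x$ in one cone and $y$ in the other. The translations change $|\bx-\by|-|x^0-y^0|$ by at most $D/\sqrt2$.
\end{pf}

\subsection{Two-Particle Kinematics}

For momenta $p_1,p_2$ on the mass shells, let $u=(u^0,\bu)$ be the unit vector in the direction of $p_1+p_2$. Let $B_u$ be the pure boost that takes $(1,0,0)$ to $u$. Let $\bk=\kappa\be_\vartheta$ be the spatial part of $B_u^{-1}p_2$. The map $(\bp_1,\bp_2)\mapsto(\bu,\bk)$ is a diffeomorphism of $\R^4$. The square $s$ of the total mass determines $\kappa$ through
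\begin{equation}\label{qs}
\kappa^2=q(s):=\frac{\big(s-(m_1+m_2)^2\big)\big(s-(m_1-m_2)^2\big)}{4s}.
\end{equation}

We identify $\hh_1\otimes\hh_2$ with $L^2(d^2\bu/u^0\;d^2\bk)$ by using the basis $U(B_u)(|{-\bk}\rangle\otimes|\bk\rangle)$, suitably normalized. This multiplies wave functions by a smooth function without zeros, which we leave implicit. A Lorentz transformation acts on $u$ in the usual way. It increases $\vartheta$ by the Wigner angle $\beta\in\R$, and it multiplies the wave function by $e^{-i(s_1+s_2)\beta}$. In particular,
\begin{equation}\label{Lop}
\Lambda:=L-s_1-s_2\quad\hbox{acts as}\quad -i\partial_\vartheta-i\partial_{\arg\bu}.
\end{equation}

We fix an arbitrary $\kappa_0>0$, and we put $w(\kappa):=\kappa/\omega_1(\bk)+\kappa/\omega_2(\bk)$. There is a $u_0>0$ such that, for $|\bu|\le u_0$, $\kappa\le\kappa_0+1$ and $\bx\in\R^2$,
\begin{equation}\label{kin}
\big|(\nabla_{\bp_2}-\nabla_{\bp_1})(\bk\cdot\bx)-\bx\big|\le\frac{|\bx|}{16},\qquad
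\big|\bv_2-\bv_1-w(\kappa)\be_\vartheta\big|\le\frac{w(\kappa)}{16}.
\end{equation}
Indeed, both differences are smooth in $(\bu,\bk)$ and vanish at $\bu=0$. The second one also vanishes at $\bk=0$, so it is $O(|\bu|\kappa)$.

\section{Time Evolution of Two-Particle States}\label{time}

\subsection{Separated Pairs}

For $F_j\in\cF_j$ and $f\in C_0^\infty(\R^3\times\R^3)$ we define
\[
\Psi(f):=\int\check f(x_1,x_2)F_2(x_2)F_1(x_1)\Omega\,dx_1dx_2,\qquad
\check f(x_1,x_2):=\int\frac{f(p_1,p_2)\,e^{-ip_1\cdot x_1-ip_2\cdot x_2}}{(2\pi)^{6}}\,dp_1dp_2 .
\]
We define $\widetilde\Psi(f)$ in the same way, with $F_1(x_1)F_2(x_2)\Omega$ in the integrand. If $G$ is smooth near the total momenta that occur in $\supp f$, then
\begin{equation}\label{funct}
G(P)\Psi(f)=\Psi\big(G(p_1+p_2)f\big).
\end{equation}

Let $\cQ\subset\R^4$ be compact. An \emph{amplitude over} $\cQ$ is a smooth function supported where $(\bp_1,\bp_2)\in\cQ$ and $|p_j^0-\omega_j(\bp_j)|\le\eta$. We take $\eta>0$ so small that, on this set, $p_1+p_2$ is timelike and $p_j$ meets the energy-momentum spectrum of $\cH_j$ only on the mass shell. If $f$ is an amplitude, the \emph{wave function} of $\Psi(f)$ is $a_1a_2f$, restricted to $p_j^0=\omega_j$, $j=1,2$.

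We will use the following fact repeatedly. Integrating over $x_1$ first produces a vector in $\hh_1$. Hence, for fixed $F_2$,
\begin{equation}\label{shell}
\Psi(f)\ \hbox{ depends only on }\ a_1f|_{p_1^0=\omega_1}.
\end{equation}
Likewise, for fixed $F_1$, $\widetilde\Psi(f)$ depends only on $a_2f|_{p_2^0=\omega_2}$.

The next lemma says that a state of two distant particles is determined by its wave function, up to a rapidly decreasing error.

\begin{lemma}\label{key}
Let $F_1^i\in\cF_1(\tC_{\theta-\pi})$ and $F_2^i\in\cF_2(\tC_\theta)$ be finitely many smooth operators, and let $\Psi^i$ be the corresponding maps. Let $A^i$ be amplitudes over $\cQ$. Let $R\ge1$ and $t\in\R$. Let $\phi(\bp_1,\bp_2)$ be real, with $|\partial^\gamma\phi|\le C_\gamma R$ on $\cQ$ for $|\gamma|\geq1$. Suppose that
\[
\dist\big(0,\,(\nabla_{\bp_2}-\nabla_{\bp_1})\phi+V_\theta\big)\ge\delta R\quad\hbox{on }\cQ,
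\]
and that $\sum_ia_1^ia_2^iA^i=0$ when $p_1$ and $p_2$ are both on shell. Then, for every $N$,
\[
\Big\|\sum_i\Psi^i\big(A^ie^{it(p_1^0+p_2^0)-i\phi}\big)\Big\|\le C_NR^{-N}.
\]
The constant depends only on the operators, on $\cQ$ and $\delta$, and on finitely many of the $C_\gamma$ and of the derivatives of the $A^i$.
\end{lemma}
\begin{pf}
Write $\mathsf e:=e^{it(p_1^0+p_2^0)-i\phi}$, and let $A$ be any amplitude over $\cQ$. Let $Y$ be the set of the points $((t,\nabla_{\bp_1}\phi),(t,\nabla_{\bp_2}\phi))$, with $(\bp_1,\bp_2)\in\cQ$. Its diameter is $O(R)$. Where $\dist(x,Y)\ge\delta R/4$, integration by parts gives $|(A\mathsf e)^\vee(x)|\le C_N\dist(x,Y)^{-N}$. Where $\dist(x,Y)<\delta R/4$, Lemma \ref{cones} and (F2) give $F_2(x_2)F_1(x_1)\Omega=F_1(x_1)F_2(x_2)\Omega$. Therefore, for any pair of operators localized in these cones,
\begin{equation}\label{exch}
\|\Psi(A\mathsf e)-\widetilde\Psi(A\mathsf e)\|\le C_NR^{-N}.
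\end{equation}

By Lemma \ref{smooth} there is a smooth $F_1^0\in\cF_1(\tC_{\theta-\pi})$ whose function $a_1^0$ has no zeros on $\cQ$. Take $\chi\in C_0^\infty((-\eta,\eta))$ with $\chi(0)=1$, and put
\[
\widehat A^i:=\chi(p_1^0-\omega_1)\,\frac{a_1^i}{a_1^0}\,A^i\big|_{p_1^0=\omega_1}.
\]
By \eqref{shell}, $\Psi^i(A^i\mathsf e)$ equals $\Psi(\widehat A^i\mathsf e)$, formed with $F_1^0$ and $F_2^i$. By \eqref{exch} we may replace it by $\widetilde\Psi(\widehat A^i\mathsf e)$. All these vectors have the same outer operator $F_1^0$. Their sum depends only on $\sum_ia_2^i\widehat A^i|_{p_2^0=\omega_2}$, which is zero by hypothesis. So the sum vanishes.
\end{pf}

\subsection{Wave and Scattering Operators}

For an amplitude $f$ we put
\[
f_t:=f\exp\big(it(p_1^0-\omega_1+p_2^0-\omega_2)\big).
\]
The vectors $\Psi(f_t)$ are the Haag-Ruelle approximants. They converge as $t\to\pm\infty$ if the two cones, carried along with the velocities in $\supp f$, separate at a linear rate. The limit depends on the wave function, and on the lifted cones only up to deformations that preserve this separation.

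The limits are therefore labelled by functions on the covering
\[
X:=\{(\bu,\kappa,\vartheta):\ \bu\in\R^2,\ \kappa>0,\ \vartheta\in\R\}
\]
of the set of pairs with different velocities. We label the sheets by letting each cone point away from the other particle in the center of mass frame. Thus the cone of particle 2 is $B_u\tC_\vartheta$ for outgoing states, and $B_u\tC_{\vartheta+\pi}$ for incoming states. We put $(Th)(\bu,\kappa,\vartheta):=h(\bu,\kappa,\vartheta-2\pi)$.

We need the two-particle case of the scattering theory of \cite{fgr}; see also \cite{dhr,bf,fg}. In our notation, and after decreasing $u_0$ if necessary, it reads as follows.

\begin{theorem}[Haag-Ruelle Theory \cite{fgr}]\label{hr}
There are Poincar\'e covariant linear maps $W_\pm^0:C_0^\infty(X)\to\cH_{12}$ with the following properties.
\begin{enumerate}
\item $W_\pm^0Th=MW_\pm^0h$.
\item If $h$ and $h'$ are supported in a common strip $\vartheta_0<\vartheta<\vartheta_0+2\pi$, then
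$\langle W_\pm^0h,EW_\pm^0h'\rangle=\tr(E)\langle h,h'\rangle$.
\item Let $F_1\in\cF_1(\tC_{\theta-\pi})$ and $F_2\in\cF_2(\tC_\theta)$ be smooth. Let $f$ be an amplitude supported where $|\bu|\le u_0$, $0<\kappa\le\kappa_0$, and $\pm\bk$ makes an angle of at most $2\pi/3$ with $\be_\theta$. Then
\[
\lim_{t\to\pm\infty}\Psi(f_t)=W_\pm^0h .
\]
Here $h$ is the wave function of $\Psi(f)$. It is lifted to $|\vartheta-\theta|\le2\pi/3$ for the upper sign, and to $|\vartheta+\pi-\theta|\le2\pi/3$ for the lower sign.
\end{enumerate}
\end{theorem}

Statement 1 is (F2) applied to the approximants. The cones in statement 3 separate by \eqref{sep} and \eqref{kin}, and they continue to do so while $\theta$ is turned to $\vartheta$, respectively to $\vartheta+\pi$. That statement is usually formulated for products $f_1(p_1)f_2(p_2)$. The general case follows by a partition of unity and an expansion in products. Indeed, Lemma \ref{key}, applied to $\partial_t\Psi(f_t)$, shows that the limit is continuous in $f$ for the $C^\infty$ topology.

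Let $\cK:=\bigoplus_{l\in\Z}L^2(d^2\bu/u^0\;\kappa\,d\kappa)$. We write $\psi\,\mathbf 1_l$ for the vector with component $\psi$ in the summand $l$ and zero in the others. For $h\in C_0^\infty(X)$ we define $\widehat h=(h_l)_l\in\cK$ by
\begin{equation}\label{fourier}
h_l(\bu,\kappa):=\frac1{\sqrt{2\pi}}\int_\R h(\bu,\kappa,\vartheta)\,e^{-i(l+\alpha)\vartheta}d\vartheta .
\end{equation}
Note that $\widehat{Th}=e^{-2\pi i\alpha}\widehat h$. By statements 1 and 2, a partition of unity and Parseval's formula, the formulae
\begin{equation}\label{wave}
W_+\widehat h:=\tr(E)^{-1/2}EW_+^0h,\qquad W_-\widehat h:=e^{i\pi\alpha}\tr(E)^{-1/2}EW_-^0h
\end{equation}
define isometries from $\cK$ to $\cH_{12}$. The constant phase in $W_-$ is a convention that makes \eqref{sab} symmetric.

The elastic scattering operator is $S:=W_+^*W_-$. The representation on $\cK$ is a direct integral of inequivalent irreducible representations, labelled by $\kappa$ and by the spin $l+\alpha+s_1+s_2$. Since $S$ commutes with it, $S$ is multiplication by functions $S_l(\kappa)$ with $|S_l|\le1$. For any constant $z$ of modulus one and any $\psi=(\psi_l)_l\in\cK$,
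\begin{equation}\label{norm}
\|(W_--zW_+)\psi\|^2=\sum_l\int\big(2-2\,{\rm Re}\,\bar zS_l(\kappa)\big)\,|\psi_l(\bu,\kappa)|^2\,\frac{d^2\bu}{u^0}\,\kappa\,d\kappa .
\end{equation}
Every term on the right is nonnegative. If $z=S_l^{\AB}$, the bracket in the term $l$ is $d_l(\kappa)$.

\section{Gaussian Wave Packets. Large Angular Momenta}\label{gauss}

Let $I\subset(0,\kappa_0)$ be compact. In this section all constants are uniform in $\kappa_1\in I$, $\epsilon=\pm1$ and $b\ge1$.

We let particle 2 travel with momentum $\kappa_1\be_0$ and particle 1 with the opposite momentum. We denote the corresponding points of the mass shells by $\bar p_j$. We displace particle 2 sideways by
\[
\bx:=b\,\be_\theta,\qquad\theta:=-\epsilon\pi/2 ,
\]
so that the orbital angular momentum is close to $\epsilon\kappa_1b$. We choose smooth $F_1\in\cF_1(\tC_{\theta-\pi})$ and $F_2\in\cF_2(\tC_\theta)$ such that $a_1$ and $a_2$ have no zeros for $|\bp|\le\kappa_0$. Thus both cones are transversal to the motion and point away from each other.

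The classical relative position at time $t$ is $\bx+tw(\kappa_1)\be_0$. By \eqref{sep} there is a $\delta>0$ such that
\begin{equation}\label{sepg}
\dist\big(0,\,\bx+tw(\kappa_1)\be_0+V_\theta\big)\ge4\delta R,\qquad R:=b+|t|,\quad t\in\R .
\end{equation}
Take $\chi\in C_0^\infty(\R^3)$ equal to one for $|p|\le2\varrho$ and supported in $|p|<3\varrho$. We define
\begin{equation}\label{gf}
f(p_1,p_2):=e^{-i\bp_2\cdot\bx}\prod_{j=1,2}\chi(p_j-\bar p_j)\,e^{-b|p_j-\bar p_j|^2/2}.
\end{equation}
We fix $\varrho$ so small that Lemma \ref{appA} applies with this $\delta$, and that $f$ is an amplitude supported where $|\bu|\le u_0$, $0<\kappa\le\kappa_0$ and $|\vartheta|\le\pi/6$. Let $h\in C_0^\infty(X)$ be the wave function of $\Psi(f)$, lifted to $|\vartheta|\le\pi/6$.

\begin{lemma}\label{pass}
There are $c,C>0$ such that
\begin{equation}\label{passe}
\big\|\big(W_--e^{-i\epsilon\pi\alpha}W_+\big)\widehat h\big\|\le Ce^{-cb}.
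\end{equation}
\end{lemma}
\begin{pf}
We have $\check f_t=\gamma_{1,t}\otimes\gamma_{2,t}$, where the $\gamma_{j,t}$ are the functions of Lemma \ref{appA}, with displacements $0$ and $\bx$. Put $g_t:=i(p_2^0-\omega_2)f_t$, so that $\check g_t=\gamma_{1,t}\otimes\partial_t\gamma_{2,t}$. By \eqref{shell}, $\partial_t\Psi(f_t)=\Psi(g_t)$ and $\widetilde\Psi(g_t)=0$.

Suppose that $x_1$ and $x_2$ lie within $\delta R$ of the classical positions of the two particles at time $t$. Then the integrands of $\Psi(g_t)$ and $\widetilde\Psi(g_t)$ agree, by \eqref{sepg}, Lemma \ref{cones} and (F2). By Lemma \ref{appA}, the integral of $|\check g_t|$ over all other points is at most $Ce^{-cb}R^{-3}$. Hence
\[
\|\partial_t\Psi(f_t)\|=\|\Psi(g_t)-\widetilde\Psi(g_t)\|\le Ce^{-cb}(b+|t|)^{-3},\qquad t\in\R .
\]
So the limits of $\Psi(f_t)$ as $t\to+\infty$ and as $t\to-\infty$ differ by at most $Ce^{-cb}$.

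We identify the limits with Theorem \ref{hr}. The outgoing limit is $W_+^0h$ for both signs of $\epsilon$. If $\epsilon=-1$, then $\theta=\pi/2$, the incoming sheet is the one near $\vartheta=0$, and the limit is $W_-^0h$. If $\epsilon=1$, then $\theta=-\pi/2$, the incoming sheet is the one near $\vartheta=-2\pi$, and the limit is $W_-^0T^{-1}h=M^{-1}W_-^0h$. We apply $E$ and use \eqref{wave}. In both cases we obtain \eqref{passe}.
\end{pf}

\begin{theorem}\label{large}
There are $c,C>0$ such that $\int_Id_l(\kappa)\,d\kappa\le Ce^{-c|l|}$ for all $l\in\Z$.
\end{theorem}
\begin{pf}
Since $d_l\le4$, we may suppose that $|l|$ is large. Put $\mu:=l+\alpha$. For $\kappa_1\in I$, take $\epsilon:={\rm sign}\,\mu$ and $b:=|\mu|/\kappa_1$. Then $S_l^{\AB}=e^{-i\epsilon\pi\alpha}$. By \eqref{norm} and \eqref{passe},
\begin{equation}\label{oneterm}
\int d_l(\kappa)\,|h_l(\bu,\kappa)|^2\,\frac{d^2\bu}{u^0}\,\kappa\,d\kappa\le Ce^{-2cb}.
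\end{equation}

We need a lower bound for $h_l$. At $\bu=0$ and $\kappa=\kappa_1$ we have $|p_j-\bar p_j|=2\kappa_1|\sin(\vartheta/2)|$ and $\bp_2\cdot\bx=-\mu\sin\vartheta$. Thus
\[
h_l(0,\kappa_1)=\int A(\vartheta)\,e^{-4b\kappa_1^2\sin^2(\vartheta/2)}\,e^{i\mu(\sin\vartheta-\vartheta)}\,d\vartheta .
\]
The function $A$ is smooth, is supported in $|\vartheta|\le\pi/6$, and does not depend on $b$. Moreover, $|A(0)|$ is bounded below. We substitute $\vartheta=b^{-1/2}y$. The oscillating factor then tends to one, and dominated convergence gives
\[
b^{1/2}h_l(0,\kappa_1)-\sqrt\pi\,A(0)/\kappa_1\to0\qquad\hbox{as }b\to\infty,
\]
uniformly in $\kappa_1\in I$.

By \eqref{gf}, the first derivatives of $h_l$ in $(\bu,\kappa)$ are $O(b)$. Hence, for large $b$, $|h_l|\ge c'b^{-1/2}$ on the set where $|\bu|\le b^{-2}$ and $|\kappa-\kappa_1|\le b^{-2}$. Inserting this into \eqref{oneterm}, we get
\[
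\int_{|\kappa-\kappa_1|\le b^{-2}}d_l(\kappa)\,d\kappa\le Cb^5e^{-2cb}.
\]
Finally, $b$ is comparable to $|l|$, and $I$ is covered by $O(l^2)$ such intervals.
\end{pf}

\section{The Radial Equation. Low Energies}\label{radial}

At low energy and fixed angular momentum there is no classical trajectory to follow. We use a stationary argument instead. We construct a vector $\Phi(r)$ that describes the two particles at distance $r$, and we show that it almost satisfies Bessel's equation.

Fix a nonzero radial function $\xi\in C_0^\infty(\{|\bu|<u_0\})$. Fix a smooth $\chi_0$ that equals one on $[0,\kappa_0]$ and vanishes for $\kappa\geq\kappa_0+1$. Let $\cQ$ be the set where $|\bu|\le u_0$ and $\kappa\le\kappa_0+1$. Choose smooth $F_1\in\cF_1(\tC_{-\pi})$ and $F_2\in\cF_2(\tC_0)$ such that $a_1a_2$ has no zeros on $\cQ$. Then there is an amplitude $A$ over $\cQ$ for which $\Psi(A)$ has the wave function $\xi(\bu)\chi_0(\kappa)$. We define
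\[
\Phi(r):=\Psi\big(Ae^{-ir\bk\cdot\be_0}\big),\qquad r\ge1 .
\]
Its wave function is $\xi(\bu)\chi_0(\kappa)e^{-i\kappa r\cos\vartheta}$.

The mass spectrum of $\Phi(r)$ lies in a fixed compact subset of $(0,\infty)$. On such vectors we put $K^2:=q(P\cdot P)$, with $q$ as in \eqref{qs}. For $a\in C_0^\infty((0,\kappa_0))$, we denote by $a(K)$ the operator that equals $a(\sqrt{q(P\cdot P)})$ where $P\cdot P>(m_1+m_2)^2$ and is zero elsewhere. By covariance, $a(K)W_\pm=W_\pm a(\kappa)$. Recall that $\Lambda=L-s_1-s_2$.

\subsection{The Interacting Region}

\begin{lemma}\label{helm}
For every $N$, the vector
\[
G(r):=\Big(\partial_r^2+\frac1r\partial_r-\frac{\Lambda^2}{r^2}+K^2\Big)\Phi(r)
\]
satisfies $\|G(r)\|\le C_Nr^{-N}$ for $r\ge1$.
\end{lemma}
\begin{pf}
The derivatives in $r$ multiply the amplitude by smooth functions. So does $K^2$, by \eqref{funct}. By (F1), $L\Psi(f)$ is a sum of three terms. In two of them $F_1$ or $F_2$ is replaced by its commutator with $L$. In the third, $f$ is replaced by its derivative under simultaneous rotations of $\bp_1$ and $\bp_2$. Such a derivative produces at most one factor $r$.

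It follows that $G(r)=\sum_i\Psi^i(A_r^ie^{-ir\bk\cdot\be_0})$. The sum is finite, the operators are smooth and localized in $\tC_{-\pi}$ and $\tC_0$, and the amplitudes $A_r^i$ over $\cQ$ are bounded in $C^\infty$ uniformly for $r\ge1$. The wave function transforms covariantly under rotations, and $\xi$ is radial. So, by \eqref{Lop} and \eqref{qs}, the sum of the wave functions is
\[
\xi(\bu)\chi_0(\kappa)\Big(\partial_r^2+\frac1r\partial_r+\frac1{r^2}\partial_\vartheta^2+\kappa^2\Big)e^{-i\kappa r\cos\vartheta}=0 .
\]
We apply Lemma \ref{key} with $t=0$, $R=r$, $\theta=0$ and $\phi=r\bk\cdot\be_0$. Its separation hypothesis holds with $\delta=1/16$, by \eqref{sep} and \eqref{kin}.
\end{pf}

\subsection{The Incoming and Outgoing Parts}

Choose $\zeta_+\in C_0^\infty((-2\pi/3,2\pi/3))$ and $\zeta_-\in C_0^\infty((-5\pi/3,-\pi/3))$ such that
\[
\sum_{n\in\Z}(\zeta_++\zeta_-)(\vartheta+2\pi n)=1 .
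\]
Then $\zeta_+=1$ near $0$ and $\zeta_-=1$ near $-\pi$.

\begin{lemma}\label{inout}
Let $a\in C_0^\infty((0,\kappa_0))$, and put $h^\pm_r:=\xi(\bu)a(\kappa)\zeta_\pm(\vartheta)e^{-i\kappa r\cos\vartheta}$. For $n=0,1$ and every $N$,
\[
a(K)\,\partial_r^n\Phi(r)=W_+^0\partial_r^nh_r^++W_-^0\partial_r^nh_r^-+O(r^{-N}),\qquad r\to\infty .
\]
\end{lemma}
\begin{pf}
Regard $\zeta_\pm$ as functions on the circle, and put
\[
f^\pm:=(-i\bk\cdot\be_0)^n\,a(\kappa)\zeta_\pm(\vartheta)\,Ae^{-ir\bk\cdot\be_0}.
\]
The vectors $a(K)\partial_r^n\Phi(r)$ and $\Psi(f^+)+\Psi(f^-)$ have the same wave function. By \eqref{funct} and Lemma \ref{key}, they differ by $O(r^{-N})$.

Let $\pm t\ge0$. The amplitude of $\partial_t\Psi(f_t^\pm)$ contains the factor $p_1^0-\omega_1+p_2^0-\omega_2$, so it vanishes on shell. Its phase has the form required in Lemma \ref{key}, with $\phi=r\bk\cdot\be_0+t(\omega_1+\omega_2)$. By \eqref{kin},
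\[
\big|(\nabla_{\bp_2}-\nabla_{\bp_1})\phi-r\be_0-tw(\kappa)\be_\vartheta\big|\le\big(r+|t|w(\kappa)\big)/16 .
\]
On $\supp f^\pm$, the vector $\pm\be_\vartheta$ makes an angle of at most $2\pi/3$ with $\be_0$, and $w(\kappa)$ is bounded below. By \eqref{sep}, Lemma \ref{key} applies with $R=r+|t|$. It gives
\[
\|\partial_t\Psi(f_t^\pm)\|\le C_N(r+|t|)^{-N-1}.
\]
We integrate from $0$ to $\pm\infty$. By Theorem \ref{hr} with $\theta=0$, the limit is $W_\pm^0\partial_r^nh_r^\pm$.
\end{pf}

\subsection{The Wronskian}

Fix $l\in\Z$, and put $\mu:=l+\alpha$ and $\nu:=|\mu|$. Let $\Pi_l$ be the spectral projection of $\Lambda$ on $\cH_{12}$ for the eigenvalue $\mu$. It commutes with $E$ and with the mass operator. We define
\[
v(r):=\tr(E)^{-1/2}E\,\Pi_l\Phi(r),\qquad g(r):=\tr(E)^{-1/2}E\,\Pi_lG(r).
\]
Then
\begin{equation}\label{bessel}
v''+\frac1rv'+\Big(K^2-\frac{\nu^2}{r^2}\Big)v=g .
\end{equation}
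For $a\in C_0^\infty((0,\kappa_0))$, let $j(r):=J_\nu(Kr)a(K)$, where $J_\nu$ is the Bessel function. This bounded operator solves the homogeneous equation. Hence the Wronskian
\[
\mathcal W(r):=r\big(j(r)v'(r)-j'(r)v(r)\big)
\]
satisfies
\begin{equation}\label{wder}
\mathcal W'(r)=r\,j(r)g(r).
\end{equation}

\begin{lemma}\label{wlim}
There is a constant $z$ of modulus one such that
\[
\lim_{r\to\infty}\mathcal W(r)=z\sqrt{2/\pi}\;\big(W_--S_l^{\AB}W_+\big)(\xi a\,\mathbf 1_l).
\]
\end{lemma}
\begin{pf}
Take $\tilde a\in C_0^\infty((0,\kappa_0))$ equal to one on $\supp a$. We may replace $v$ by $\tilde a(K)v$ in $\mathcal W$. We apply Lemma \ref{inout} to $\tilde a$. Since $\xi$ is radial, $\Pi_l$ selects the summand $l$ in \eqref{fourier}. Thus
\[
\tilde a(K)v(r)=W_+\big(\xi\tilde a\,I_+(\kappa r)\mathbf 1_l\big)+e^{-i\pi\alpha}W_-\big(\xi\tilde a\,I_-(\kappa r)\mathbf 1_l\big)+O(r^{-N}),
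\]
where
\[
I_\pm(y):=\frac1{\sqrt{2\pi}}\int\zeta_\pm(\vartheta)\,e^{-iy\cos\vartheta-i\mu\vartheta}\,d\vartheta .
\]
This formula may be differentiated once in $r$.

The only stationary point is $\vartheta=0$ for $I_+$, and $\vartheta=-\pi$ for $I_-$. As $y\to\infty$, up to errors $O(y^{-3/2})$,
\begin{gather*}
I_+(y)=y^{-1/2}e^{-i(y-\pi/4)},\qquad I_-(y)=e^{i\pi\mu}\,y^{-1/2}e^{i(y-\pi/4)},\\
J_\nu(y)=(2\pi y)^{-1/2}\big(e^{-i\pi\nu/2}e^{i(y-\pi/4)}+e^{i\pi\nu/2}e^{-i(y-\pi/4)}\big).
\end{gather*}
The first derivatives are given, with the same error, by differentiating the exponentials. Therefore
\[
y\,(J_\nu I_+'-J_\nu'I_+)\to-i\sqrt{2/\pi}\;e^{-i\pi\nu/2},\qquad
y\,(J_\nu I_-'-J_\nu'I_-)\to i\sqrt{2/\pi}\;e^{i\pi(\mu+\nu/2)} .
\]
With $y=\kappa r$, the convergence is uniform for $\kappa\in\supp a$. It follows that
\[
\lim_{r\to\infty}\mathcal W(r)=i\sqrt{2/\pi}\;e^{i\pi(\mu+\nu/2-\alpha)}\big(W_--e^{i\pi(\alpha-\mu-\nu)}W_+\big)(\xi a\,\mathbf 1_l).
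\]
The phase $e^{i\pi(\alpha-\mu-\nu)}$ is $e^{-i\pi\alpha}$ for $l\ge0$ and $e^{i\pi\alpha}$ for $l<0$. So it equals $S_l^{\AB}$.
\end{pf}

\begin{theorem}\label{thresh}
For every $N\ge1$ there is a $C$ such that \eqref{est2} holds.
\end{theorem}
\begin{pf}
Put $n:=\min(\nu,N)$, and suppose that $0\le a(\kappa)\le\kappa^{-n}$. By Lemma \ref{appB},
\[
\|j(r)\|\le C(1+\nu)^{-N}r^N\quad(r\ge1),\qquad\|j'(1)\|\le C(1+\nu)^{-N},
\]
with $C$ independent of $a$ and $l$. We integrate \eqref{wder} from $1$ to $\infty$, and we use Lemma \ref{wlim}. This gives
\[
\big\|(W_--S_l^{\AB}W_+)(\xi a\,\mathbf 1_l)\big\|\le C(1+\nu)^{-N}\Big(\|\Phi(1)\|+\|\Phi'(1)\|+\int_1^\infty r^{N+1}\|G(r)\|\,dr\Big).
\]
The bracket is finite by Lemma \ref{helm}, and it depends neither on $a$ nor on $l$. By \eqref{norm}, the square of the left-hand side is $\|\xi\|^2\int d_l(\kappa)a(\kappa)^2\kappa\,d\kappa$. We let $a$ increase to $\kappa^{-n}$ on $(0,\kappa_0)$, and we obtain \eqref{est2} by monotone convergence.
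\end{pf}

\section{The Scattering Amplitude. Final Estimates}\label{final}

\noindent{\it Proof of Theorem \ref{main1}:}
Since $\kappa_0$ is arbitrary, \eqref{est1} is Theorem \ref{large}. It implies that $\int_I\sum_le^{c|l|/2}d_l(\kappa)\,d\kappa<\infty$. Hence, for almost every $\kappa\in I$,
\[
|S_l(\kappa)-S_l^{\AB}|^2+1-|S_l(\kappa)|^2\le C(\kappa)\,e^{-c|l|/2},\qquad l\in\Z .
\]
Thus the Fourier series of $S(\kappa,\cdot)-S^{\AB}$ converges in the strip $|{\rm Im}\,\theta|<c/4$, and $\sigma_{\rm inel}$ is finite. We exhaust $(0,\infty)$ by countably many compact sets.

Statements 1 and 2 now follow from \eqref{kab}, and statement 3 follows from \eqref{sab}. For statement 4, note that $(1-e^{i\theta})S(\kappa,\theta)$ is real analytic on the circle. Its value at $\theta=0$ is $-i\pi^{-1}\sin\pi\alpha$, which is not zero. So it has finitely many zeros. \hfill$\Box$\medskip

\noindent{\it Proof of Theorem \ref{main2}:}
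The estimate \eqref{est2} is Theorem \ref{thresh}. The remainder in \eqref{low} is bounded, uniformly in $\theta$, by
\[
\varepsilon(\kappa):=\sum_{|l+\alpha|\ge1}|S_l(\kappa)-S_l^{\AB}| .
\]
By the Schwarz inequality, $\varepsilon^2\le C\sum_{|l+\alpha|\ge1}(1+|l|)^2d_l$. We use \eqref{est2} with $\kappa_0=1$ and $N=2$. For $|l+\alpha|\ge1$ the weight there is at least $\kappa^{-1}$. Hence
\[
\int_0^1\varepsilon(\kappa)^2\,\frac{d\kappa}\kappa<\infty .
\]
Choose $\kappa_n\downarrow0$ such that the integral over $(0,\kappa_n)$ is at most $4^{-n}$. Let $Z$ be the union of the sets $\{\kappa\in(\kappa_{n+1},\kappa_n]:\varepsilon(\kappa)>2^{-n/2}\}$ and of the null set where the $S_l$ are undefined. Then $\int_Zd\kappa/\kappa\le\sum_n2^{-n}<\infty$, and $\varepsilon(\kappa)\to0$ outside $Z$. \hfill$\Box$\medskip

For non-abelian charges, two particles that are prepared independently are found in the channel $E$ with probability $\tr(E)$, by Theorem \ref{hr}. Averaging over the channels gives the forward peak predicted by Verlinde \cite{ve}.

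\begin{corollary}
Let $E_1,\dots,E_n$ be channels with $\sum_iE_i=1$, and let $d\sigma_i/d\theta$ be their elastic cross sections. For almost every $\kappa$, as $\theta\to0$,
\[
\sum_i\tr(E_i)\,\frac{d\sigma_i}{d\theta}=\frac{1-{\rm Re}\,\tr(M)}{4\pi\kappa\,\sin^2(\theta/2)}+O(|\theta|^{-1}).
\]
\end{corollary}
\begin{pf}
We use statement 1 of Theorem \ref{main1} and the identity $2\sum_i\tr(E_i)\sin^2\pi\alpha_i=1-{\rm Re}\,\tr(M)$.
\end{pf}

\begin{remark}[Identical Particles]
{\rm Let $\rho_1=\rho_2$ and $\hh_1=\hh_2$. We then choose $E$ to be an eigenprojection of the statistics operator, whose square is $M$. Only statement 2 of Theorem \ref{hr} changes: it acquires an exchange term \cite{fgr}. As a result, $W_\pm/\sqrt2$ are isometric on the summands of $\cK$ with $l$ of one parity, and they vanish on the others. We define $S_l$ for that parity, with this normalization. Sections \ref{gauss} and \ref{radial} use statement 2 only through the boundedness of $W_\pm$ and through \eqref{norm}. Hence \eqref{est1} and \eqref{est2} hold for these $l$. The amplitude has the Aharonov-Bohm singularity both in the forward and in the backward direction, and at most one exceptional wave remains in \eqref{low}.}
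\end{remark}

\section{Physical Interpretation of the Error Bounds}\label{phys}

Our bounds contain two factors.
\begin{enumerate}
\item \emph{Impact parameter factor}, $e^{-c|l|}$. A pair with angular momentum $l$ passes at a distance of about $|l|/\kappa$. The two cones can then be kept apart for all times, and the dynamics enters only through the exponentially small tails of the wave packets. For positive and negative $l$ the cones have to be placed on opposite sides. The two placements differ by one full turn. This is the origin of the two phases in \eqref{sab}, and hence of the forward singularity.
\item \emph{Centrifugal barrier factor}, $\kappa^{2|l+\alpha|}$. At low energy a regular wave has size $(\kappa r)^{|l+\alpha|}$ in the region where the particles interact. The singular solution of \eqref{bessel} has size $(\kappa r)^{-|l+\alpha|}$. It can be present only with a small coefficient, because $\Phi(1)$ is a vector of finite norm. This is the content of \eqref{est2}.
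\end{enumerate}
If $|l+\alpha|<1$, the weight in \eqref{est2} is integrable and the bound gives no information. These are exactly the waves in which the singular solution is square integrable at the origin. In quantum mechanics they depend on the choice of a contact interaction \cite{at,ds}. We therefore do not expect the general axioms to fix them.

\section{Conclusions}\label{concl}

In a massive local quantum field theory in three space-time dimensions, the Aharonov-Bohm law is a consequence of locality and covariance. The monodromy of two charges fixes the singular part of their elastic amplitude at almost every energy, and it can be read off from the scattering matrix. All other properties of the theory enter through a function that is analytic in the angle. At low energy they survive in at most two partial waves.

Like the theorem of Bros and Mund, these results are constraints on every theory that satisfies the axioms. We do not construct a relativistic model with nontrivial monodromy. We also make no claim about the two exceptional waves, or about the dependence of the constant $c$ in \eqref{est1} on the energy.

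\appendix
\section{Appendix. Estimates for Gaussian Test Functions}

Let $\omega=\omega_j$, let $\bar p$ belong to a compact subset of the mass shell, and put $\bar\bv:=\nabla\omega(\bar\bp)$. Let $\chi$ be as in \eqref{gf}. For $\by\in\R^2$ and $b\ge1$ we define
\[
\gamma_t(x):=(2\pi)^{-3}\int\chi(p-\bar p)\,e^{-b|p-\bar p|^2/2}\,e^{-i\bp\cdot\by+it(p^0-\omega(\bp))}\,e^{-ip\cdot x}\,dp .
\]
The classical position at time $t$ is $(t,\by+t\bar\bv)$. We put $z:=(t-x^0,\bx-\by-t\bar\bv)$ and $R:=b+|t|$.

\begin{lemma}\label{appA}
Let $\delta>0$. Suppose that $\varrho$ is so small that $\omega$ is holomorphic, with $|\nabla\omega-\bar\bv|\le\delta/2$, in the complex ball of radius $4\varrho$ around $\bar\bp$. Then there are $c,C>0$ such that, for all $t$, $b$, $\by$ and $\bar p$,
\[
\int_{|z|\ge\delta R}\big(|\gamma_t|+|\partial_t\gamma_t|\big)\,dx\le Ce^{-cb}R^{-6},\qquad
\int\big(|\gamma_t|+|\partial_t\gamma_t|\big)\,dx\le CR^3 .
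\]
\end{lemma}
\begin{pf}
The oscillating factor is $e^{i\Theta}$, with
\[
\Theta(p):=\langle p,z\rangle-t\big(\omega(\bp)-\bp\cdot\bar\bv\big),
\]
where $\langle\cdot,\cdot\rangle$ is the Euclidean product. Let $|z|\ge\delta R$. Then $|\nabla\Theta|\ge|z|/2$, and the higher derivatives of $\Theta$ are $O(|z|)$. Integration by parts gives
\begin{equation}\label{a1}
|\gamma_t(x)|\le C_Nb^N|z|^{-N}.
\end{equation}

Next, take a smooth $0\le\chi_1\le1$ that equals one for $|p-\bar p|\le\varrho$ and is supported in $|p-\bar p|<2\varrho$. Put $\lambda:=\min(\varrho,\delta)/2$. The integrand is holomorphic where $\chi(p-\bar p)=1$. So we may deform the contour by $p\mapsto p+i\lambda\chi_1(p)z/|z|$. On the new contour,
\[
{\rm Im}\,\Theta\ge\lambda\chi_1\big(|z|-\delta|t|/2\big)\ge\lambda\chi_1\delta b .
\]
The modulus of the gaussian factor is $\exp(-b(|p-\bar p|^2-\lambda^2\chi_1^2)/2)$. Hence the integrand is $O(e^{-\lambda\delta b/2})$ where $|p-\bar p|\le\varrho$, and it is $O(e^{-3\varrho^2b/8})$ elsewhere. Thus $|\gamma_t(x)|\le Ce^{-c'b}$ for some $c'>0$.

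The geometric mean of this bound and of \eqref{a1} with $N=18$ gives $|\gamma_t(x)|\le Ce^{-cb}|z|^{-9}$. This proves the first estimate for $\gamma_t$. The second follows because $|\gamma_t|\le C$ everywhere. The derivative in $t$ only inserts the bounded holomorphic factor $i(p^0-\omega)$, so the same proof applies to $\partial_t\gamma_t$.
\end{pf}

\section{Appendix. Upper Bounds for the Bessel Functions}

\begin{lemma}\label{appB}
Let $N\ge1$ and $\kappa_0>0$. There is a $C$ such that, for all $\nu\ge0$ and with $n:=\min(\nu,N)$,
\[
|J_\nu(y)|\le C(1+\nu)^{-N}y^n\quad(y>0),\qquad
|yJ_\nu'(y)|\le C(1+\nu)^{-N}y^n\quad(0<y\le\kappa_0).
\]
\end{lemma}
\begin{pf}
We use the classical bounds $|J_\nu(y)|\le1$ and $|J_\nu(y)|\le(y/2)^\nu/\Gamma(\nu+1)$ \cite{wa}. For $\nu\le N$ the second one gives the first assertion. For $\nu>N$ we use $\Gamma(\nu+1)\ge(\nu/e)^\nu$, and we get
\[
|J_\nu(y)|\le\min\big(1,ey/2\nu\big)^\nu\le(ey/2\nu)^N .
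\]
The identity $yJ_\nu'=\nu J_\nu-yJ_{\nu+1}$ gives $|yJ_\nu'(y)|\le(\nu+y^2)(y/2)^\nu/\Gamma(\nu+1)$. This implies the second assertion, because $\Gamma(\nu+1)$ grows faster than any exponential.
\end{pf}

\end{document}
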